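\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\del{\partial}
\def\Vin{V_{\rm in}}

\begin{document}

\title{Hawking radiation and the birth of the outgoing modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outgoing modes of a black hole might be created as the freely falling medium expands, instead of being drawn from a trans-Planckian reservoir or converted from other modes. This paper shows that the Hawking effect can survive such a process. I construct growing lattices, with bounded spacing and bounded frequencies, to which oscillators are added locally and in their ground states. A 1+1 dimensional black hole on such a lattice is proved to radiate thermally at all late times, and the lattice can be chosen to make the error smaller than any prescribed power of the surface gravity over the cutoff. The proof rests on an adiabatic theorem that needs no gap and is uniform in time. It applies to a general class of linear cutoff theories, including superluminal dispersion.
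\end{abstract}

\section{Black holes with a cutoff}

In this section I first review what is known about the origin of the outgoing modes. Next I describe the geometry and the class of cutoff theories to be considered, and then I state the results. Sections \ref{sec:vac} and \ref{sec:hawk} prove the general result, Sec.~\ref{sec:birth} treats the growing lattice, and Sec.~\ref{sec:disp} returns to dispersion.

\subsection{The origin of the outgoing modes}

Hawking's calculation \cite{Hawking} traces the emitted quanta back to arbitrarily short wavelengths. With a cutoff $\Lambda$ they must have some other ancestry. In his lecture notes \cite{notes} (see also \cite{origin}) Jacobson lists three possibilities: superluminal modes from inside the horizon, subluminal modes from outside, and modes that are newly formed from microscopic degrees of freedom.

The first two have been studied at length, starting with Unruh \cite{Unruh}. The quantitative statement of robustness in \cite{notes}, due to Coutant, Parentani and Finazzi \cite{CPF}, bounds the deviation from the thermal spectrum at first order in $\kappa/\Lambda$, where $\kappa$ is the surface gravity. For recent work see \cite{DLS}. Lattices with a fixed set of freely falling sites also radiate \cite{CJ,JM}, but if the sites start at rest and evenly spaced, their spacing at the horizon grows without bound.

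The third possibility is singled out in \cite{notes} as poorly understood. Cosmological models were given by Kempf \cite{Kempf} and Parentani \cite{Parentani}, and a formalism for growing Hilbert spaces is developed in \cite{DS,Hoehn}. The closest work is that of Foster and Jacobson \cite{FJ}, who quantized a field on a lattice to which points are added abruptly. They found that each new point injects roughly one cutoff unit of energy, and they suggested that the Hawking effect might be recovered if the excitation due to births were small enough. The status of mode creation is discussed again in \cite{J26}. I know of no earlier derivation of Hawking radiation in a theory with local mode birth.

\subsection{Geometry in the free-fall frame}

Consider a black hole that forms from flat spacetime,
\beq\label{metric}
ds^2=dt^2-[dx-\eta(t)v(x)\,dt]^2 .
\eeq
The horizon is at $x=0$, where $v=-1$ and $v'=\kappa$. I use units with $\hbar=\kappa=1$, restoring $\kappa$ in the main statements, and write $\ell=1/\Lambda\le1$ for the cutoff length. The smooth function $\eta$ rises from $0$ for $t\le0$ to $1$ for $t\ge1$. The profile is smooth on the whole line, and obeys
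\beq\label{profile}
0<v'\le C,\qquad (1+|v|)^j\,|v^{(j+1)}|\le C_j\,v'\quad(j\ge1).
\eeq
Throughout, $C$ and $c$ denote positive constants that do not depend on $\ell$ or on any time. Examples are $v=-1+\tanh x$, the Schwarzschild profile with a smoothly continued interior, and
\beq\label{SdS}
v=-1+\gamma x+(1-\gamma)\tanh x,\qquad 0<\gamma<1 .
\eeq
The last is a black hole in an asymptotically de Sitter space.

Label the free-fall lines $dx/dt=\eta v$ by their initial position $y$, and let a dot or $\del_t$ denote the derivative at fixed $y$. Then
\beq
ds^2=dt^2-b^2dy^2,\qquad b=\del_yx,\qquad \dot b=Hb,\qquad H=\eta v' .
\eeq
Thus the medium expands everywhere. Two bounds will be needed:
\beq\label{geom}
|\del_x^j\ln b|\le C_j\quad(j\ge1),\qquad |\del_x^j\del_t^lH|\le C_{jl}\,v'\quad(j,l\ge0).
\eeq
For the first, differentiate $\del_t\ln b=H$ using $[\del_t,\del_x]=-H\del_x$. By induction $g=\del_x^j\ln b$ obeys $\dot g=-jHg+O(H)$. It vanishes initially, so it stays bounded. For the second, the functions $v_l=v^lv^{(l+1)}$ obey $v\del_xv_l=l\,v_0v_l+v_{l+1}$. Hence $\del_t^lH$ is a polynomial in them without constant term, and (\ref{profile}) applies.

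\subsection{Cutoff fields}

Take a real field with Lagrangian
\beq\label{L}
L=\tfrac12\la\dot\phi,M\dot\phi\ra-\tfrac12\la\del_y\phi,K\del_y\phi\ra ,
\eeq
where $\la\,,\ra$ is the inner product of $L^2(dy)$, and $M(t)$ and $K(t)$ are real positive operators. The relativistic massless field has $M=b$ and $K=1/b$. Writing the momentum as $M\dot\phi=\del_y\chi$, the field equation for $Y=(\phi,\chi)$ is
\beq\label{eom}
G\dot Y=JY,\qquad G=\begin{pmatrix}M&0\\0&K^{-1}\end{pmatrix},\qquad
J=\begin{pmatrix}0&\del_y\\ \del_y&0\end{pmatrix}.
\eeq
The operator $J$ is skew and constant, so all of the short distance physics resides in $G$. The relativistic value of $G$ is $G_0=b$.

I write $|Y|_P^2=\la Y,PY\ra$ for any positive $P$, and set $\Gamma=\dot G$ and $[f]=(f,-f)$. A \textit{cutoff theory of order $r>0$} is a family $G$, one for each small $\ell$, with the following properties.\footnote{It is understood that the norms $|\cdot|_{G(t)}$ define a Hilbert space containing the smooth compactly supported data, on which $iG^{-1}J$ is self-adjoint with a $t$-independent domain. Data in that domain then have unique $C^1$ solutions, forward and backward in time (\cite{Pazy}, Theorem 5.4.8). These are the solutions meant below.}
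\begin{enumerate}
\item[(i)] \textit{It starts at rest.} $G$ is smooth in $t$, and constant for $t\le0$.
\item[(ii)] \textit{It follows the expansion monotonically and smoothly.} We have $0\le\Gamma\le CG$, and $\pm G^{(j)}\le C_jW$ for $j\ge2$, where $W=\Gamma+e^{-|t|}G$.
\item[(iii)] \textit{It is accurate at long wavelengths.} There is an $m$ such that, for $t\ge1$ and smooth $f$ supported in any given bounded range of $x$,
\[
|(G-G_0)[f]|_{G^{-1}}\le C\ell^r\|f\|_{C^m},
\]
where the derivatives in the $C^m$ norm are with respect to $x$.
\end{enumerate}
No dispersion relation is assumed, nor any microscopic translation symmetry in space or time.

The Klein--Gordon product $(Y_1,Y_2)=i\la Y_1,JY_2\ra$ of complex solutions is conserved, and each solution defines an operator $a(Y)=(Y,\hat Y)$, with $\hat Y$ the quantum field. The state is taken to be the ground state for $t\le0$. In terms of the initial frequency operator $A=iG(0)^{-1}J$, its symmetrized two point function is
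\beq
\Vin(Y_1,Y_2)\equiv\la\{a(Y_1),a^\dagger(Y_2)\}\ra=\la Y_1(0),G(0)\,|A|\,Y_2(0)\ra .
\eeq
The state is Gaussian, so this determines all correlations.

\subsection{Outgoing wavepackets and statement of results}

Let $\xi(x)$ solve $(1+v)\xi'=\xi$ with $\xi'(0)=1$. It is a smooth increasing map of the line onto itself, which vanishes at the horizon. For $t\ge1$ the Kruskal coordinate $\zeta=e^{T-t}\xi(x)$ obeys $\dot\zeta=-\del_x\zeta$. Hence for any smooth compactly supported $F$,
\beq
Y^c=[F(\zeta)]
\eeq
is an outgoing solution of the relativistic equation. Its shape at the observation time $T$ is $F(\xi(x))$, and it may have support on both sides of the horizon. Let $Y_{F,T}$ be the solution of the cutoff theory with the same data at time $T$. The relativistic late time prediction is the Unruh state, the vacuum with respect to $\zeta$, for which
\beq
V_U(F_1,F_2)=2\int|k|\,\overline{\tilde F_1(k)}\,\tilde F_2(k)\,\frac{dk}{2\pi},
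\eeq
where the tilde denotes the Fourier transform.

\paragraph{Theorem 1 (Robustness).} \textit{In any cutoff theory of order $r$, for any packets $F_1,F_2$ and any $\epsilon>0$, there is a constant $C$ such that for all $T\ge3/\kappa$}
\beq\label{main}
|\Vin(Y_{F_1,T},Y_{F_2,T})-V_U(F_1,F_2)|\le C\left[(\kappa/\Lambda)^{r-\epsilon}+e^{-2\kappa T}\right].
\eeq

The second term is the transient from the formation of the black hole. The first is, apart from $\epsilon$, just the error the theory already makes at long wavelengths. Conditions (i)--(iii) allow the speed of light to be wrong by a fraction $\ell^r$, so no exponent above $r$ can be expected.

The commutators of the $a(Y_{F,T})$ are exactly the relativistic ones, because $J$ is unmodified. So for a packet outside the horizon, $F=\int f_\omega\,\zeta^{i\omega/\kappa}d\omega/2\pi$ for $\zeta>0$, the usual analytic continuation (\cite{notes}, Sec.~3.2) turns (\ref{main}) into the Planck law
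\beq
\la a^\dagger a\ra=\int\frac{2\omega\,|f_\omega|^2}{e^{2\pi\omega/\kappa}-1}\,\frac{d\omega}{2\pi}
+O\left((\kappa/\Lambda)^{r-\epsilon}+e^{-2\kappa T}\right).
\eeq
With packets on opposite sides of the horizon, (\ref{main}) gives the correlations between the Hawking quanta and their partners.

\paragraph{Theorem 2 (Mode birth).} \textit{Fix an integer $r\ge1$ and a profile obeying (\ref{profile}). For all large $\Lambda$ there is a growing lattice with these properties.}
\begin{enumerate}
\item[(a)] \textit{At all times and places its proper spacing is comparable to $1/\Lambda$, the range of its Lagrangian is $O(1/\Lambda)$, and its frequencies are $O(\Lambda)$.}
\item[(b)] \textit{It grows by the addition of localized oscillators, each decoupled and in its ground state at the moment it is added.}
\item[(c)] \textit{Started in its ground state, it obeys (\ref{main}).}
\item[(d)] \textit{If $\inf v'>0$, as in (\ref{SdS}), the part of $a(Y_{F,T})$ that acts on the original lattice has variance at most $C\Lambda e^{-cT}$. The late time radiation is then made of modes that did not exist when the black hole formed.}
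\end{enumerate}

\section{Persistence of the vacuum}\label{sec:vac}

It has long been argued that modes of high free-fall frequency should remain in their ground state, since the background changes slowly for them \cite{J93,US}. The difficulty is that the field has no gap, and that the evolution lasts arbitrarily long, so small errors could add up. In this section I show that (i) and (ii) prevent this.

The reason is that there is a monotonic quantity. For any function $Y(t)$,
\beq\label{energy}
\del_t|Y|_G^2=|Y|_\Gamma^2+2\,{\rm Re}\la Y,G\dot Y-JY\ra .
\eeq
For a solution, $|Y|_G^2$ therefore decreases toward the past. It is roughly the number of quanta divided by their frequency, and its decrease expresses the blueshift. The total decrease is finite, and it will pay for all of the particle creation.\footnote{The use of a redshift to control errors over long times is familiar from the estimates of \cite{DR,Vasy}. The first step below is a quantitative relative of the preservation of the Hadamard form \cite{FSW}.}

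I will use repeatedly that, by (ii), $W(t')\le e^{c|t-t'|}W(t)$, that the same holds for $G$, and that
\beq\label{formbound}
|\la u_1,G^{(j)}u_2\ra|\le C_j|u_1|_W|u_2|_W\qquad(j\ge1).
\eeq

\subsection{The local vacuum}

Positive frequency can be defined locally in time using the solutions themselves. Fix a real smooth $w$ supported in $[0,1]$ with $\int w^2=1$, and define
\beq\label{Vtau}
V_\tau(Y_1,Y_2)=\frac1\pi\,{\rm PV}\!\iint\frac{w(t_1-\tau)\,w(t_2-\tau)}{t_1-t_2}\,S(t_1,t_2)\,dt_1dt_2,
\qquad S=\la Y_1(t_1),JY_2(t_2)\ra .
\eeq
This will play the role of the vacuum two point function at time $\tau$. The Hilbert transform is bounded on square integrable Hilbert space valued functions, so
\beq\label{Hilbert}
|V_\tau(Y_1,Y_2)|\le C\sup|Y_1|_G\,\sup|JY_2|_{G^{-1}},
\eeq
with suprema over $[\tau,\tau+1]$. The same holds with $Y_1$ and $Y_2$ interchanged.

To measure the low frequency content of a solution just after this interval, let
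\beq
\|Y\|_{n,\tau}=\inf\sum_{j=0}^n\sup|X_j|_G .
\eeq
Here the suprema are over $[\tau+1,\tau+2]$, and the infimum is over all ways of writing $Y=\sum_{j=0}^n\del_t^jX_j$ on that interval. For frequencies near $\Omega\gg1$ this is of order $\Omega^{-n}|Y|_G$.

\paragraph{Adiabatic theorem.} \textit{For each $n\ge0$, all solutions $Y_1,Y_2$, and all $\tau\ge-1$,}
\beq\label{adiabatic}
|\Vin(Y_1,Y_2)-V_\tau(Y_1,Y_2)|\le C\,\|Y_1\|_{n,\tau}\,\|Y_2\|_{n,\tau}.
\eeq
\textit{The constant depends only on $n$, $w$ and the constants in (ii).}

\subsection{Drift of the local vacuum}

Let $\theta(t)$ be a smooth function, with fixed shape, equal to $1$ for $t\le\tau+1$ and to $0$ for $t\ge\tau+2$. Introduce the low pass filter
\beq
R=(1-\del_t/\mu)^{-1},\qquad (Rf)(t)=\int_0^\infty\mu e^{-\mu s}f(t+s)\,ds ,
\eeq
where $\mu$ is a large constant to be fixed below. For a solution $Y$ put
\beq
Z=R^n(\theta Y),\qquad B=\sup_t|Z|_G,\qquad I=\int_{-\infty}^\infty|Z|_W^2\,dt .
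\eeq
Both $B$ and $I$ are finite, since $Z$ vanishes at late times, while for $t<0$ it is bounded and $W=e^tG$.

The field equation and the skewness of $J$ give
\beq
(\del_{t_1}+\del_{t_2})S=-\la\dot Y_1(t_1),[G(t_1)-G(t_2)]\dot Y_2(t_2)\ra .
\eeq
The factor in square brackets cancels the pole in (\ref{Vtau}), so
\beq
\frac{dV_{\tau'}}{d\tau'}=-\frac1\pi\iint w(t_1-\tau')\,w(t_2-\tau')\,\la\dot Y_1(t_1),\Delta\,\dot Y_2(t_2)\ra\,dt_1dt_2,
\eeq
where $\Delta=\int_0^1\Gamma(st_1+(1-s)t_2)\,ds$. For $\tau'\le\tau$ we may substitute $\dot Y=\del_t(1-\del_t/\mu)^nZ$, and integrate by parts $n+1$ times in each variable. By (\ref{formbound}), $\Delta$ and all of its derivatives are bounded by a multiple of $W$. The result is thus at most $C$ times the product of the $L^2$ norms of $|Z_1|_W$ and $|Z_2|_W$ on $[\tau',\tau'+1]$. Integrating over $\tau'$ yields
\beq\label{drift}
|V_\tau-V_{-1}|\le C\sqrt{I_1I_2}.
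\eeq

For $t\le0$ we have $Y(t)=e^{-iAt}Y(0)$ and $JY=-iGAY$. Inserting this in (\ref{Vtau}) gives
\[
V_{-1}=\la Y_1(0),GA\,\sigma(A)Y_2(0)\ra ,
\]
where $\sigma$ is the odd function with $\sigma'=|\tilde w|^2/\pi$. Since $\int\sigma'=2$, the difference $\sigma(\omega)-{\rm sgn}\,\omega$ falls faster than any power. Moreover $|Z(t)|_G$ tends to $|(1+iA/\mu)^{-n}Y(0)|_G$ as $t\to-\infty$. Hence
\beq\label{static}
|V_{-1}-\Vin|\le CB_1B_2 .
\eeq
It remains to show that $B$ and $\sqrt I$ are at most $C\|Y\|_{n,\tau}$.

\subsection{Low frequencies in the past}

What must be shown is that a solution with little low frequency content at time $\tau$ never had much. The function $\theta Y$ obeys (\ref{eom}) with the source $\Phi=\dot\theta\,GY$. Apply $R^n$ to that equation. Since $GR^{-1}=R^{-1}G+\Gamma/\mu$, we obtain
\beq
G\dot Z-JZ=R^n\Phi-\sum_{j=1}^n\binom nj\mu^{-j}R^j\big(G^{(j)}\dot Z\big).
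\eeq
Now write $G^{(j)}\dot Z=\del_t(G^{(j)}Z)-G^{(j+1)}Z$ and use $R\del_t=\mu(R-1)$. This gives
\beq\label{Zeq}
G\dot Z-JZ=R^n\Phi+n(1-R)(\Gamma Z)+\mu^{-1}{\cal R},
\eeq
where ${\cal R}$ is a finite sum of terms $R^k(G^{(j)}Z)$ with $j\ge2$, whose coefficients are bounded for $\mu\ge1$.

Insert (\ref{Zeq}) into (\ref{energy}), and integrate from any time $t_*$ to $\infty$. For $\mu\ge2c$ the kernel of $R^k$, multiplied by $e^{cs/2}$, has integral at most $2^k$. So by (\ref{formbound}) and the Cauchy--Schwarz inequality,
\[
\left|\int_{t_*}^\infty\la Z,{\cal R}\ra\,dt\right|\le CI .
\]

The middle term of (\ref{Zeq}) is not small, but it has the right sign. Indeed, $\Gamma\ge0$ and $\Gamma(t+s)\le\Gamma(t)+Cse^{cs}W(t)$, so
\[
2\,{\rm Re}\la Z(t),\Gamma(t+s)Z(t+s)\ra\le|Z|_\Gamma^2(t)+|Z|_\Gamma^2(t+s)+Cse^{cs}|Z|_W^2(t).
\]
Averaging over $s$ with weight $\mu e^{-\mu s}$ and integrating over $t\ge t_*$ shows that
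\[
{\rm Re}\int_{t_*}^\infty\la Z,(1-R)(\Gamma Z)\ra\,dt\ge-CI/\mu .
\]
With $D=\int|R^n\Phi|_{G^{-1}}dt$ we have therefore found
\beq
|Z(t_*)|_G^2+\int_{t_*}^\infty|Z|_\Gamma^2\,dt\le2BD+C_*I/\mu ,
\eeq
where $C_*$ is independent of $\mu$. As $t_*$ is arbitrary, the right hand side bounds both $B^2$ and $\int|Z|^2_\Gamma\,dt$. The definition of $W$ gives $I\le\int|Z|_\Gamma^2\,dt+2B^2$, so
\[
B^2+I\le8BD+4C_*I/\mu .
\]
Fixing $\mu\ge8C_*$ we conclude that $B\le8D$ and $I\le128D^2$.

Finally, suppose $Y=\sum_j\del_t^jX_j$ on the support of $\dot\theta$. By the Leibniz rule $\Phi$ is a sum of terms $\del_t^l[(\dot\theta G)^{(j-l)}X_j]$ with $l\le j\le n$. The operator $R^n\del_t^l=\mu^lR^{n-l}(R-1)^l$ is a combination of powers of $R$, and $|G^{(k)}X|_{G^{-1}}\le C|X|_G$. Hence $D\le C\|Y\|_{n,\tau}$. Together with (\ref{drift}) and (\ref{static}) this proves (\ref{adiabatic}).

\section{Hawking effect}\label{sec:hawk}

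In this section I prove Theorem 1. As in \cite{FH,J93}, the packet is followed backward only until it has a high free-fall frequency $\Omega$, still far below the cutoff. The adiabatic theorem takes care of everything earlier. Let $E_T(F_1,F_2)$ denote the Hermitian form $\Vin-V_U$ appearing in (\ref{main}).

\subsection{Propagation back to the horizon}

Take $1\le\tau\le T-2$, and set $\Omega=e^{T-\tau}$. For $\tau\le t\le T$ the function $F(\zeta)$ is supported in a fixed range of $x$, and its $C^j$ norm is $O(e^{j(T-t)})$. Since $|[f]|^2_{G_0}=2\int|f|^2dx$, condition (iii) implies
\beq\label{fnorm}
|[f]|_G\le C\|f\|_{C^m}.
\eeq
Using $JY^c=G_0\dot Y^c$, it follows also that $|JY^c|_{G^{-1}}\le Ce^{(m+1)(T-t)}$.

Write $Y=Y_{F,T}$. The difference $\delta=Y-Y^c$ vanishes at $T$, and obeys $G\dot\delta-J\delta=(G_0-G)\dot Y^c$. Integrating (\ref{energy}) backward, with $\Gamma\ge0$ and (iii), gives
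\beq\label{delta}
|\delta(t)|_G\le C\ell^re^{(m+1)(T-t)}\qquad(1\le t\le T).
\eeq
The Hamiltonian of a solution changes at the rate $\del_t|JY|_{G^{-1}}^2=-|\dot Y|_\Gamma^2\ge-C|JY|^2_{G^{-1}}$. Together with (\ref{energy}) this shows that
\beq\label{apriori}
|Y(t)|_G\le C,\qquad |JY(t)|_{G^{-1}}\le Ce^{C(T-t)}\qquad(t\le T).
\eeq
Applying (\ref{Hilbert}) to $V_\tau(\delta_1,Y_2)+V_\tau(Y_1^c,\delta_2)$ now yields
\beq\label{match}
|V_\tau(Y_1,Y_2)-V_\tau(Y^c_1,Y^c_2)|\le C\ell^r\Omega^\nu ,
\eeq
with an exponent $\nu\ge m+1$ that does not depend on the packets.

\subsection{Packets with vanishing moments}

Suppose first that $F_1=f^{(n)}$, with $f$ smooth and compactly supported. This is the same as saying that the first $n$ moments of $F_1$ vanish. Along a free-fall line $F_1(\zeta)=(\dot\zeta^{-1}\del_t)^nf(\zeta)$, where $\dot\zeta=-\Omega\,e^{\tau-t}\xi'(x)$. Moving the derivatives to the left gives
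\[
F_1(\zeta)=\Omega^{-n}\sum_{j=0}^n\del_t^j\big(e_jf(\zeta)\big),
\]
with $e_j$ fixed smooth functions of $t-\tau$ and $x$. By (\ref{fnorm}) and (\ref{delta}) we get $\|Y_1\|_{n,\tau}\le C(\Omega^{m-n}+\ell^r\Omega^{m+1})$. Also $\|Y_2\|_{n,\tau}\le C$, by (\ref{apriori}). The adiabatic theorem thus gives
\beq\label{adi2}
|\Vin(Y_1,Y_2)-V_\tau(Y_1,Y_2)|\le C(\Omega^{m-n}+\ell^r\Omega^{m+1}).
\eeq

Next we evaluate $V_\tau$ on the relativistic packets. For these,
\[
S=-2\int\overline{F_1(\Omega z_1)}\;\del_yF_2(\Omega z_2)\,dy ,
\]
where $z_i$ is the value of $z=e^{\tau-t}\xi(x)$ at $(t_i,y)$. Change the integration variables in (\ref{Vtau}) from $(t_1,t_2,y)$ to $(z_1,t_2,z_2)$. Since $z$ decreases strictly along each free-fall line,
\[
\frac{w(t_1-\tau)}{t_1-t_2}\,dt_1=\left[-\frac{w(t_2-\tau)}{z_1-z_2}+{\cal K}(z_1,z_2,t_2-\tau)\right]dz_1 .
\]
The function ${\cal K}$ is smooth, and by stationarity it has no other dependence on $\tau$ or $T$. Using $\int w^2=1$, the pole contributes
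\beq
\frac2\pi\,{\rm PV}\!\iint\frac{\overline{F_1(\zeta_1)}\,F_2'(\zeta_2)}{\zeta_1-\zeta_2}\,d\zeta_1d\zeta_2=V_U(F_1,F_2).
\eeq
In the term with ${\cal K}$, integrate by parts once in $z_2$ and $n$ times in $z_1$. It is then seen to be $O(\Omega^{-n})$. Combining this with (\ref{match}) and (\ref{adi2}),
\beq
|E_T(F_1,F_2)|\le C(\Omega^{m-n}+\ell^r\Omega^\nu).
\eeq

Given $\epsilon$, fix $n$ so large that $n-m\ge3$ and $(n-m)\epsilon/\nu\ge r$. Then take $\Omega=\min(e^2\ell^{-\epsilon/\nu},e^{T-1})$, which is admissible for $T\ge3$. The result is
\beq\label{moments}
|E_T(F_1,F_2)|\le C(\ell^{r-\epsilon}+e^{-3T})
\eeq
whenever either packet has $n$ vanishing moments.

\subsection{General packets}

Only a finite dimensional space of packets is left. Choose smooth compactly supported $g_0,\dots,g_{n-1}$ with $\int\zeta^jg_k\,d\zeta=\delta_{jk}$ for $0\le j<n$. Any packet is a combination of these plus one with $n$ vanishing moments, so it suffices to bound $E_T(g_j,g_k)$. These numbers are bounded uniformly in $T\ge3$ and $\ell$, by (\ref{Hilbert}), (\ref{apriori}), and (\ref{adiabatic}) with $n=0$ and $\tau=T-2$. I now show that the redshift makes them decay.

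At time $T-1$ the relativistic packet $F$ has the shape $F^\flat(\zeta)=F(e\zeta)$. By (\ref{delta}) and (\ref{energy}), the solution $Y_{F,T}-Y_{F^\flat,T-1}$ has norm $O(\ell^r)$ for all $t\le T-1$. Its contribution to $\Vin$ is therefore $O(\ell^r)$, by (\ref{Hilbert}), (\ref{apriori}), and (\ref{adiabatic}) with $n=0$ and $\tau=T-3$. As $V_U$ is dilation invariant, for $T\ge4$ we have
\[
E_T(F_1,F_2)=E_{T-1}(F_1^\flat,F_2^\flat)+O(\ell^r).
\]
Now $g_j^\flat-e^{-(j+1)}g_j$ has $n$ vanishing moments, so (\ref{moments}) implies
\beq
E_T(g_j,g_k)=e^{-(j+k+2)}E_{T-1}(g_j,g_k)+O(\ell^{r-\epsilon}+e^{-3T}).
\eeq
Iterating down to a time between $3$ and $4$ gives $|E_T(g_j,g_k)|\le C(\ell^{r-\epsilon}+e^{-2T})$. This completes the proof of Theorem 1.

\section{Mode birth}\label{sec:birth}

In this section I construct the growing lattice and prove Theorem 2. The idea is to add a new localized mode wherever the medium has stretched enough to make room for it, and then to couple it to its neighbors on the expansion time scale. The modes are wavelets. Building up a vacuum by entangling fresh degrees of freedom scale by scale is the idea of entanglement renormalization \cite{Vidal}, whose relation to wavelets was developed in \cite{EW,Haegeman}. Here no circuit is designed to produce a target state. The entanglement is generated by the Hamiltonian evolution.

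\subsection{A growing lattice}

For each integer $r\ge1$ there is a real, compactly supported $C^2$ function $\psi$, with $\int y^l\psi\,dy=0$ for $0\le l\le r$, such that the functions
\[
\psi_\lambda(y)=2^{j/2}\psi(2^jy-k),\qquad\lambda=(j,k)\in\mathbb Z^2,
\]
form an orthonormal basis of $L^2$ \cite{Daub}. Those with $j<j_0$ span the same space as the orthonormal translates, on a lattice of spacing $2^{-j_0}$, of a compactly supported $C^2$ scaling function. Keeping only these wavelets is thus a way of putting the field on a lattice.

A subscript $\lambda$ on a background quantity will mean its value at $y=2^{-j}k$. The proper size of the wavelet $\lambda$ is $d_\lambda(t)=2^{-j}b_\lambda(t)$, which never decreases. Call it \textit{living} if $d_\lambda>\ell$, and \textit{immature} if $d_\lambda\le p\ell$, where $p$ is a large constant, independent of $\ell$, to be fixed below. Its coupling strength is
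\beq
s_\lambda(t)=s\!\left(\frac{\ln(d_\lambda/\ell)}{\ln p}\right),
\eeq
where $s$ is smooth, equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and has $0\le s'\le2$.

The field is $\phi=\sum q_\lambda\psi_\lambda$, summed over living modes only. Its Lagrangian is
\begin{align}\label{Lgrow}
L={}&\frac12\int\Big[\,b\Big(\sum s_\lambda\dot q_\lambda\psi_\lambda\Big)^2-\frac1b\Big(\sum s_\lambda q_\lambda\del_y\psi_\lambda\Big)^2\Big]dy\nonumber\\
&+\frac12\sum(1-s_\lambda^2)\Big(b_\lambda\dot q_\lambda^2-\frac{4^j}{b_\lambda}q_\lambda^2\Big).
\end{align}
When $d_\lambda$ reaches $\ell$, a new oscillator is added to the Hilbert space in the state $\propto\exp(-2^jq_\lambda^2/2)$. At that moment $s_\lambda=0$, so the oscillator is decoupled, its frequency is $\Lambda$, and this state is its ground state. That is property (b).

\paragraph{Unborn modes.} For the proof it is convenient to extend the sums in (\ref{Lgrow}) to all $\lambda$. An unborn mode then appears as a decoupled oscillator with Hamiltonian $(p_\lambda^2+4^jq_\lambda^2)/2b_\lambda$. This depends on time only through an overall factor, so the oscillator stays exactly in the state just given until it is born. The living modes therefore have identical correlations in the growing theory and in the extended one started in its ground state. The unborn modes are only a bookkeeping device, but with them the theory takes the form (\ref{L}).

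Both $M$ and $K$ are then quadratic forms of the type
\beq\label{Q}
Q_h[u]=\int h\,|\Sigma u|^2dy+\sum(1-s_\lambda^2)\,h_\lambda|u_\lambda|^2,\qquad
\Sigma u=u-\sum(1-s_\lambda)\,u_\lambda\beta_\lambda,
\eeq
with $u_\lambda=\la\alpha_\lambda,u\ra$, where $\alpha_\lambda$ and $\beta_\lambda$ are dilates and translates formed just like $\psi_\lambda$. For $M$ we have $h=b$ and $\alpha=\beta=\psi$. For $K$ we have $h=1/b$, $\alpha=-\int_{-\infty}^y\psi$ and $\beta=\del_y\psi$. In both cases $\alpha$ and $\beta$ are $C^1$ and compactly supported, with at least $r$ vanishing moments. Only immature modes contribute to the sums in (\ref{Q}).

\subsection{Spacing and frequencies}

By (\ref{geom}), $|\del_y(1/b)|\le C$. Hence $b=b_\lambda(1+O(d_\lambda))$ on the support of an immature wavelet, provided $p\ell$ is small, as I assume from now on. That support thus has proper length $O(p\ell)$, which is therefore the range of the Lagrangian.

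I use one standard fact \cite{MC}. If $g$ is $C^1$, compactly supported and of mean zero, then $\sum|\la g_\lambda,u\ra|^2\le C\|u\|^2$, and dually $\|\sum c_\lambda g_\lambda\|^2\le C\sum|c_\lambda|^2$. Call a positive weight $\varrho$ \textit{slowly varying} if $|\del_x\ln\varrho|\le C$. By (\ref{profile}) and (\ref{geom}) this includes $b^{\pm1}$, $b^{\pm1}v'$ and $b^{\pm1}/v'$. Group the immature wavelets according to the unit interval of $x$ that contains their label point. Each group is supported within a distance $1$ of its interval, and there $\varrho$ is constant up to a bounded factor. Applying the standard fact to each group and summing gives
\beq\label{Bessel}
\sum\varrho_\lambda|u_\lambda|^2\le C\int\varrho\,|u|^2dy,\qquad
\int\varrho\,\Big|\sum c_\lambda\beta_\lambda\Big|^2dy\le C\sum\varrho_\lambda|c_\lambda|^2,
\eeq
where the sums are over immature modes. Since $(1-s_\lambda)^2\le1-s_\lambda^2$, it follows that
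\beq\label{equiv}
c\int\varrho\,|u|^2dy\le Q_\varrho[u]\le C\int\varrho\,|u|^2dy .
\eeq
The constants in (\ref{Bessel}) and (\ref{equiv}) do not depend on $p$. In particular, $G$ is bounded and invertible on $L^2\oplus L^2$ at each time, and $iG^{-1}J$ is self-adjoint on $H^1\oplus H^1$.

On a unit interval of $x$ the function $b$ varies by a bounded factor. The wavelets meeting that interval are therefore all living if $2^{-j}b\ge C\ell$, and all unborn if $2^{-j}b\le c\ell$. So the living field lies locally between two uniform lattices whose proper spacings are comparable to $\ell$. Expanding it in the scaling functions of the finer one gives $\int b^{-1}|\del_y\phi|^2dy\le C\ell^{-2}\int b|\phi|^2dy$. By (\ref{equiv}) the normal mode frequencies are then at most $C\Lambda$. This proves (a).

\subsection{Monotonicity and accuracy}

Condition (i) is evident. For (ii) it suffices to find positive forms $P_M\le CM$ and $P_K\le CK$ such that, for all $l\ge1$,
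\beq\label{crit}
\dot M\ge c\,\eta P_M,\qquad-\dot K\ge c\,\eta P_K,\qquad\pm M^{(l)}\le C_lP_M,\qquad\pm K^{(l)}\le C_lP_K .
\eeq
To see this, note that $\del_t^lK^{-1}$ is a sum of products $K^{-1}K^{(l_1)}K^{-1}\cdots K^{(l_k)}K^{-1}$. Each is bounded by a multiple of $K^{-1}P_KK^{-1}$, because $P_K^{1/2}K^{-1}P_K^{1/2}\le C$. Thus with $P={\rm diag}(P_M,K^{-1}P_KK^{-1})$ we have
\beq\label{P}
\Gamma\ge c\,\eta P,\qquad\pm G^{(l)}\le C_lP,\qquad P\le CG .
\eeq
This bounds the derivatives of $G$ by $\Gamma$ for $t\ge1$, and by $G$ for $0\le t\le1$, which is (ii).

For the lattice take $P_M=v'b$ and $P_K=v'/b$. With $h=b^{\pm1}$,
\beq\label{Qdot}
\del_tQ_h=\pm\eta\,Q_{v'h}+2\,{\rm Re}\int h\,\overline{\Sigma u}\,\sum\dot s_\lambda u_\lambda\beta_\lambda\,dy-2\sum s_\lambda\dot s_\lambda h_\lambda|u_\lambda|^2 ,
\eeq
and $0\le\dot s_\lambda\le2\eta v'_\lambda/\ln p$. Apply the Cauchy--Schwarz inequality to the integral with the weights $v'h$ and $h/v'$, and then use (\ref{Bessel}). The last two terms of (\ref{Qdot}) are found to be at most $(C/\ln p)\,\eta\int v'h|u|^2dy$ in magnitude. By (\ref{equiv}) the first term dominates them once $p$ is large enough. Fixing such a $p$ gives the first two inequalities in (\ref{crit}). By (\ref{geom}), $|\del_t^lh|\le C_lv'h$ and $|\del_t^ls_\lambda|\le C_lv'_\lambda$ for $l\ge1$. Every term of $\del_t^lQ_h$ contains at least one such factor, so the same estimate gives the other two inequalities.

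For (iii), let $u=f$ when $h=b$, and $u=bf$ when $h=1/b$. Since $(K^{-1}-b)f=K^{-1}(b^{-1}-K)bf$, in both cases we must bound $(Q_h-h)u$ in the norm dual to $Q_h$. Pairing with any $u^*$ gives
\begin{align*}
\la u^*,(Q_h-h)u\ra={}&\int h\,\overline{\Sigma u^*}\,(\Sigma u-u)\,dy-\sum(1-s_\lambda)\,\overline{u^*_\lambda}\,\la\beta_\lambda,hu\ra\\
&+\sum(1-s_\lambda^2)\,h_\lambda\overline{u^*_\lambda}\,u_\lambda .
\end{align*}
Taylor's theorem, the vanishing moments and (\ref{geom}) imply that for immature modes
\beq\label{Taylor}
h_\lambda|u_\lambda|^2+h_\lambda^{-1}|\la\beta_\lambda,hu\ra|^2\le C\,d_\lambda^{2r+1}\|f\|_{C^r}^2 .
\eeq
At each level $j$ only $O(1/d_\lambda)$ of these modes meet the support of $f$, so the sum of (\ref{Taylor}) is $O(\ell^{2r})\|f\|^2_{C^r}$. By (\ref{Bessel}) and (\ref{equiv}) the pairing is then at most $C\ell^r\|f\|_{C^r}Q_h[u^*]^{1/2}$. This is (iii), with $m=r$.

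Theorem 1 now applies to the extended theory. The observable of the growing lattice is obtained by dropping from $a(Y_{F,T})$ the modes still unborn at time $T$. These are uncorrelated with the rest. Each contributes $2^j|q_\lambda|^2+2^{-j}|p_\lambda|^2=O(d_\lambda^{2r+2})$ to $\Vin$, where $q_\lambda$ and $p_\lambda$ are here the coefficients of the packet. Their total is $O(\ell^{2r+1})$, which proves (c).

\subsection{Ancestors of the Hawking quanta}

Suppose now that $\inf v'>0$. Then $P\ge cG$ in (\ref{P}), so $\Gamma\ge cG$ for $t\ge1$, and (\ref{energy}) gives $|Y_{F,T}(0)|_G^2\le Ce^{-cT}$. At $t=0$ the solution splits $G$-orthogonally into a part $Y_{\rm old}$ on the original lattice and a part on the unborn modes. The frequencies of the original lattice are at most $C\Lambda$, so
\beq
\Vin(Y_{\rm old},Y_{\rm old})\le C\Lambda\,|Y_{\rm old}|_G^2\le C\Lambda e^{-cT}.
\eeq
This proves (d), and completes the proof of Theorem 2.

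Thus, after a time of order $\ln\Lambda$, the operators of the Hawking quanta and their partners are built from newly born oscillators. The initial state is forgotten as well. If the original lattice starts at any temperature $\Theta$, the bound merely becomes $C(\Lambda+\Theta)e^{-cT}$, since $\omega\coth(\omega/2\Theta)\le\omega+2\Theta$, and the late time radiation is unchanged.

It was suggested in \cite{J26} that mode creation is presumably irrelevant to black holes, because the exterior is stationary. The example shows that the two are at least compatible. Births replace the sites that are carried away, and the number of sites in a given range of $x$ stays bounded. Nor is there a conflict with \cite{FJ}, where the births take a single time step. Here they take several expansion times, so the adiabatic theorem applies.

If the black hole is asymptotically flat, births still continue forever and (a)--(c) hold. In that case some outgoing modes might instead descend from ingoing lattice modes, as in \cite{CJ,JM}. I have not determined the fraction that do. The radiation is thermal whatever it may be.

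\section{Short wavelength dispersion}\label{sec:disp}

In this last section I apply Theorem 1 to the dispersive fields discussed in \cite{notes}, and then comment on its limits.

The superluminal dispersion relation $\omega^2=(k+k^{2N+1}/\Lambda^{2N})^2$ corresponds to $M=b$ and
\beq\label{Kdisp}
\la\del_y\phi,K\del_y\phi\ra=\int\Big(|u|^2+2\ell^{2N}|\del_x^Nu|^2+\ell^{4N}|\del_x^{2N}u|^2\Big)dx,\qquad u=\del_x\phi .
\eeq
The Hilbert space is $L^2\oplus H^{-2N}$, and $iG^{-1}J$ is self-adjoint on $H^{2N+1}\oplus H^1$. Let $P_M=v'b$, and let $P_K$ be (\ref{Kdisp}) with $v'$ inserted in the integrand. From $[\del_t,\del_x]=-H\del_x$ and $\del_t(dx)=H\,dx$,
\[
\del_t\int|\del_x^ju|^2dx=-(2j+1)\int H|\del_x^ju|^2dx+\sum_{l<j}\int O(H)\,|\del_x^ju|\,|\del_x^lu|\,dx .
\]
Interpolation on unit intervals bounds the last sum by $\int H(|\del_x^ju|^2+C|u|^2)\,dx$. The $|u|^2$ term comes multiplied by $\ell^{2j}$, so for small $\ell$ it is absorbed by the $j=0$ term. Hence $-\dot K\ge c\,\eta P_K$. The higher derivatives are bounded by $P_K$ in the same way, using (\ref{geom}), so (\ref{crit}) holds. Moving all derivatives in the last two terms of (\ref{Kdisp}) onto $f$ gives (iii), with $r=2N$ and $m=4N$.

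The late time deviation from the thermal state is therefore
\beq
O\big((\kappa/\Lambda)^{2N-\epsilon}\big).
\eeq
For a fixed profile the bound quoted in \cite{notes,CPF} is of first order in $\kappa/\Lambda$ for every $N$, and it relies on a region where $v$ is linear. No such region is needed here. For $N=1$ the exponent is consistent with the quadratic corrections found by approximate methods in \cite{DLS}. The statements are not identical in form, however. Mine concerns wavepackets at a finite distance, with a constant that depends on the packet and the profile, whereas \cite{CPF} treats asymptotic modes of sharp frequency and tracks the dependence on the width of the linear region.

To conclude, let me say what has not been shown. The field is free, and the birth rule is prescribed in a preferred frame rather than derived from a theory of gravity. The constant $p$ is large, and I have not tried to optimize it. Most importantly, the proof uses $\Gamma\ge0$. This excludes white holes, and also the transverse contraction of a medium falling into a spherical black hole in higher dimensions. For a 1+1 dimensional medium that expands everywhere, though, the Hawking effect requires no supply of preexisting outgoing modes.

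\end{document}
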